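\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{The optimal rate of Nesterov acceleration for displacement-convex free energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every value of the friction, the worst-case exponential rate at which the Vlasov--Fokker--Planck equation minimizes a displacement-convex free energy with quadratic growth constant $\lambda$. It is the smallest root of an explicit cubic, and its maximum over the friction is $(2-\sqrt2)\sqrt\lambda$. The estimate has a universal prefactor and holds for weak solutions, with no smoothness of the energy. The exact rate is also obtained for strongly convex and semi-convex energies, down to the threshold where it vanishes. In all cases the lower bound comes from the classical Langevin diffusion in a smooth potential.
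\end{abstract}

\section{Introduction and results}

\paragraph{The heavy ball.} Let $f$ be a convex function on $\R^d$ with $f(x_*)=0$ and $f(x)\ge\frac\lambda2|x-x_*|^2$. Gradient descent minimizes $f$ at a rate of order $\lambda$. Polyak's heavy ball \cite{Polyak},
\begin{equation}\label{eq:HB}
\ddot x+\gamma\dot x+\na f(x)=0,
\end{equation}
does so at a rate of order $\sqrt\lambda$ if the friction $\gamma>0$ is well chosen. This gain is commonly named after Nesterov \cite{Nesterov}. The best known guarantee for \eqref{eq:HB} under these conditions is $f(x_t)=O(e^{-(2-\sqrt2)\sqrt\lambda t})$, due to Aujol, Dossal and Rondepierre \cite{ADR2}. We will see that the same exponent governs the acceleration over probability measures, and that it cannot be improved in either setting.

\paragraph{Free energies.} Let $\PP_2(\R^d)$ be the set of probability measures with finite second moment, endowed with the Wasserstein distance $\WW_2$. Given an energy $\EE:\PP_2(\R^d)\to(-\infty,\infty]$, the objective is the free energy
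\[
\FF(\rho)=\EE(\rho)+\HH(\rho),\qquad \HH(\rho)=\int\rho\ln\rho ,
\]
with $\HH(\rho)=\infty$ if $\rho$ has no density. Throughout, we fix
\[
\gamma>0,\qquad \lambda>0,\qquad m\in(-\lambda,\lambda].
\]

\begin{assumption}\label{as:main}
\leavevmode
\begin{enumerate}
\item $\EE$ is lower semi-continuous and $m$-displacement-convex.
\item There is $\rho_*\in\PP_2(\R^d)$ with $\FF(\rho_*)=0$ and
\begin{equation}\label{eq:growth}
\forall\rho\in\PP_2(\R^d),\qquad \FF(\rho)\ge\frac\lambda2\WW_2^2(\rho,\rho_*).
\end{equation}
\end{enumerate}
\end{assumption}

The setting of Monmarch\'e \cite{Mon} is $m=0$. There, the best constant in \eqref{eq:growth} is denoted $\lambda_*$ and called the Polyak--{\L}ojasiewicz constant. In the \emph{linear case} $\EE(\rho)=\int U\rho+\ln\int e^{-U}$, the free energy is the relative entropy $\HH(\rho|\rho_*)$ with respect to $\rho_*\propto e^{-U}$. The assumption then says that $\na^2U\ge m$ and that $\rho_*$ satisfies Talagrand's inequality with constant $\lambda$.

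\paragraph{The kinetic equation.} The counterpart of \eqref{eq:HB} is the Vlasov--Fokker--Planck equation
\begin{equation}\label{eq:VFP}
\partial_t\nu_t+v\cdot\na_x\nu_t-b_t(x)\cdot\na_v\nu_t=\gamma\big[\na_v\cdot(v\nu_t)+\Delta_v\nu_t\big],\qquad b_t\in\partial\EE(\rho_t).
\end{equation}
Here $\rho_t$ is the position marginal of $\nu_t\in\PP_2(\R^{2d})$ and $\partial\EE$ is the Wasserstein subdifferential. For a smooth energy, $b_t$ is the intrinsic derivative $D\EE(\rho_t,\cdot)$. By a solution we mean a distributional one with a square-integrable force, see Section~\ref{sec:settings}. With $\kappa$ the standard Gaussian law, the kinetic free energy of a law $\nu$ with position marginal $\rho$ is
\[
\FF_k(\nu)=\FF(\rho)+\HH_v(\nu),\qquad \HH_v(\nu)=\HH(\nu|\rho\otimes\kappa).
\]
It is non-negative and vanishes only at $\nu_*=\rho_*\otimes\kappa$. In the linear case it equals $\HH(\nu|\nu_*)$.

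For $m=0$, and under a regularity condition, Theorem 1 of \cite{Mon} states that
\begin{equation}\label{eq:old}
\FF_k(\nu_t)\le\frac{1+\theta}{1-\theta}\exp\Big(-\frac{\theta\sqrt\lambda}{2(1+\theta)}t\Big)\FF_k(\nu_0),\qquad 0<\theta\le\min\Big(\frac{\gamma}{12\sqrt\lambda},\frac{\sqrt\lambda}{4\gamma}\Big).
\end{equation}
At the best friction, this rate is about $0.063\sqrt\lambda$.

\paragraph{Main results and strategy.} Consider the cubic
\begin{equation}\label{eq:p}
p(\ell)=(2\gamma-\ell)\big(\ell(\gamma-\ell)-m\big)-\lambda(2\gamma-3\ell).
\end{equation}
It is strictly concave on $(-\infty,\gamma]$, with $p(0)<0\le p(\gamma)$. Its smallest root $\ell_0$ thus lies in $(0,\gamma]$, and $p>0$ on $(\ell_0,\gamma)$. Set
\[
\Lambda=\Lambda(\gamma,\lambda,m)=\min\Big(\ell_0,\frac{2\gamma}3\Big).
\]

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{as:main}, every solution of \eqref{eq:VFP} satisfies
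\begin{equation}\label{eq:main}
\forall t\ge0,\qquad \FF_k(\nu_t)\le18\,e^{-\Lambda t}\,\FF_k(\nu_0).
\end{equation}
If $m=0$, $\gamma=(2-\frac{\sqrt2}2)\sqrt\lambda$ and $\nu_0=\rho_0\otimes\kappa$, then moreover
\begin{equation}\label{eq:best}
\forall t\ge0,\qquad\FF(\rho_t)\le(1+\sqrt2)\,e^{-(2-\sqrt2)\sqrt\lambda\,t}\,\FF(\rho_0).
\end{equation}
\end{theorem}

Estimate \eqref{eq:main} also holds for the solutions defined by $\Gamma$-convergence in \cite{Mon}, see Proposition~\ref{prop:limit}. The exponent is exact, even for linear energies and with velocities started at equilibrium.

\begin{theorem}\label{thm:lower}
Let $T>0$ and $\delta\in(0,1)$. There are a dimension $d$, a potential $U\in\mathcal C^\infty(\R^d)$ whose derivatives of order at least two are bounded, and a Gaussian law $\rho_0$, with the following properties. The linear energy associated with $U$ satisfies Assumption~\ref{as:main}, and the solution of \eqref{eq:VFP} started from $\nu_0=\rho_0\otimes\kappa$ satisfies
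\[
\FF_k(\nu_T)\ge(1-\delta)\,e^{-\Lambda T}\,\FF_k(\nu_0)>0 .
\]
\end{theorem}

Appending an independent Gaussian coordinate of variance $1/\lambda$, started at equilibrium, makes $\lambda$ the best constant in \eqref{eq:growth} for these examples. Taking the supremum over all dimensions, all energies satisfying Assumption~\ref{as:main} and all solutions with $0<\FF_k(\nu_0)<\infty$, the two theorems read
\[
\forall t\ge0,\qquad e^{-\Lambda t}\le\sup\frac{\FF_k(\nu_t)}{\FF_k(\nu_0)}\le18\,e^{-\Lambda t}.
\]

Let us describe $\Lambda$. With $\alpha=\gamma-\ell/2$, a number $\ell>0$ is at most $\Lambda$ if and only if $\ell\le\alpha$ and $\ell(\alpha+\lambda/\alpha)-\ell^2/2\le\lambda+m$. The best choice is $\alpha=\max(\ell,\sqrt\lambda)$, whence
\[
\max_{\gamma>0}\Lambda=
\begin{cases}
2\sqrt\lambda-\sqrt{2(\lambda-m)}&\text{at }\gamma=2\sqrt\lambda-\sqrt{(\lambda-m)/2},\quad\text{if }m\le\lambda/2,\\
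\sqrt{2m}&\text{at }\gamma=3\sqrt{m/2},\quad\text{if }m\ge\lambda/2.
\end{cases}
\]
For $m=0$ this is $(2-\sqrt2)\sqrt\lambda\approx0.586\sqrt\lambda$, more than nine times the best rate in \eqref{eq:old}. Next, write $p(\ell)=\ell\,[(\gamma-\ell)(2\gamma-\ell)+m+3\lambda]-2\gamma(\lambda+m)$. Bounding the bracket on $[0,2\gamma/3]$ gives
\begin{equation}\label{eq:order}
\frac{\gamma(\lambda+m)}{\gamma^2+3\lambda}\le\Lambda\le\frac92\,\frac{\gamma(\lambda+m)}{\gamma^2+3\lambda}.
\end{equation}
Thus $\Lambda\to0$ as $m\downarrow-\lambda$. Since the classes of energies are nested, Theorem~\ref{thm:lower} excludes any uniform decay for $m\le-\lambda$.

The proof of Theorem~\ref{thm:upper} takes place at the non-linear level, without particles. We show that the free energy and the distance to $\rho_*$ obey the same two differential inequalities as along \eqref{eq:HB}, and we integrate these inequalities with no loss in the exponent. For Theorem~\ref{thm:lower}, the main task is to saturate them. When $\Lambda<2\gamma/3$, we do so with a spiral that rotates at many frequencies at once, and around which a potential can be interpolated. We then add a small noise and check that the Gibbs measure satisfies Talagrand's inequality with the required constant.

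\begin{remark}
The constant $18$ is not claimed to be optimal. The examples, including their dimension, depend on $T$ and $\delta$: optimality concerns estimates that are uniform over the class, as \eqref{eq:old} is. We do not determine the best rate in terms of the log-Sobolev constant, or for a time-dependent friction.
\end{remark}

\paragraph{Previous works.} For the linear equation, a rate of the optimal order was obtained in $L^2$ by Cao, Lu and Wang \cite{CLW}. In entropy it is due to Lu \cite{Lu}, who introduced the time derivative of $\frac12\WW_2^2(\rho_t,\rho_*)$ as a corrector; see also \cite{LiLu1}. The bound \eqref{eq:old} was derived from Lu's argument through a particle approximation, and a direct proof is suggested in \cite{Mon}. For $m=\lambda$, Borkowski and N\"usken \cite{BN} obtain the rate $\sqrt\lambda$ for the position marginal of the linear equation.

The closest work is that of Li and Lu \cite{LiLu2}. For linear energies with a smooth potential, they prove the kinetic evolution variational inequality \eqref{eq:EVI} below. For $m\le0$ they deduce a decay at rate $c\,(1+m/\lambda)^2\min(\gamma,\lambda/\gamma)$, with a universal $c>0$. They also treat strongly convex potentials and the short-time behaviour. Proposition~\ref{prop:EVI} extends their inequality to weak solutions of the non-linear equation, and its core computation follows \cite{Lu,LiLu2}. By \eqref{eq:order}, the true rate is linear, rather than quadratic, in $1+m/\lambda$.

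For the heavy ball, the exponent $\Lambda$ with $m=0$ and $m=\lambda$, and the Lyapunov function of Lemma~\ref{lem:ODE}, come from \cite{ADR2,ADR1}. So does the obstruction at $2\gamma/3$, given by a potential with a corner \cite{ADR1}. We know of no earlier proof that $2-\sqrt2$ is optimal for \eqref{eq:HB}, which follows from Proposition~\ref{prop:slow}. That proposition uses smooth convex interpolation \cite{THG}, and is in the spirit of the rotating counterexamples for the discrete method on strongly convex functions \cite{GTD,PT}. Finally, Lemma~\ref{lem:T2} is related to the low-temperature asymptotics of log-Sobolev and Poincar\'e constants of Chewi and Stromme \cite{CS}.

\section{Proofs}

\subsection{Settings, definitions and notations}\label{sec:settings}

We identify measures with their densities and write $M_2(\mu)=\int|x|^2\mu$. Both $\HH$ and $\HH_v$ are lower semi-continuous for $\WW_2$. Comparison with a Gaussian law gives, for all $\eta>0$,
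\begin{equation}\label{eq:Hlower}
\HH(\mu)\ge-\eta M_2(\mu)-C_{\eta,d}.
\end{equation}
If $u(x)$ and $\Sigma(x)$ are the conditional mean and covariance of $v$ given $x$ under $\nu$, then, since Gaussian laws minimize $\HH$ at given covariance,
\begin{equation}\label{eq:gauss}
2\HH_v(\nu)\ge\int\big(|u|^2+\tr\Sigma-d-\ln\det\Sigma\big)\rho\ge\int|u|^2\rho .
\end{equation}

The energy is $m$-displacement-convex if any two measures of finite energy are joined by a constant-speed geodesic $(\mu_s)_{s\in[0,1]}$ along which $\EE(\mu_s)-\frac m2s^2\WW_2^2(\mu_0,\mu_1)$ is convex. Let $\mathrm{Tan}_\rho$ be the closure of $\{\na\varphi:\varphi\in\mathcal C_c^\infty\}$ in $L^2(\rho)$. We write $b\in\partial\EE(\rho)$ if $\EE(\rho)<\infty$, $b\in\mathrm{Tan}_\rho$, and
\begin{equation}\label{eq:subdiff}
\EE(\sigma)\ge\EE(\rho)+\E[b(X)\cdot(Y-X)]+\frac m2\WW_2^2(\rho,\sigma)
\end{equation}
for every $\sigma\in\PP_2(\R^d)$ and every optimal coupling $(X,Y)$ of $\rho$ and $\sigma$.

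A \emph{solution} of \eqref{eq:VFP} is a curve $\nu\in\mathcal C(\R_+,\PP_2(\R^{2d}))$, together with a Borel field $b$, such that the equation holds in the sense of distributions, $b_t\in\partial\EE(\rho_t)$ for a.e.\ $t$, and
\[
\forall T>0,\qquad\int_0^T\|b_t\|^2_{L^2(\rho_t)}\dd t<\infty .
\]
This covers the solutions associated with the smooth energies of \cite[Assumption 2]{Mon}. We do not discuss existence beyond that case.

We use the following standard facts. In the first three, $\partial_t\rho_t+\na\cdot(\rho_tu_t)=0$ on $[0,T]$, with $\rho$ continuous in $\PP_2(\R^d)$ and $\|u_t\|_{L^2(\rho_t)}$ bounded.
\begin{itemize}
\item[(a)] The curve $\rho$ is Lipschitz, with metric speed $|\rho'|(t)\le\|u_t\|_{L^2(\rho_t)}$. Suppose the $\rho_t$ have densities and let $S_{t,h}$ be the optimal map from $\rho_t$ to $\rho_{t+h}$. For a.e.\ $t$, as $h\to0$, $(S_{t,h}-\mathrm{id})/h$ converges in $L^2(\rho_t)$ to the projection of $u_t$ on $\mathrm{Tan}_{\rho_t}$ \cite[Theorem 8.3.1, Propositions 8.4.5 and 8.4.6]{AGS}.
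\item[(b)] If $\EE$ is lower semi-continuous and $m$-displacement-convex, its metric slope $|\partial\EE|$ satisfies $|\EE(\rho_t)-\EE(\rho_s)|\le\int_s^t|\partial\EE|(\rho_r)\,|\rho'|(r)\,\dd r$ \cite[Corollary 2.4.10]{AGS}.
\item[(c)] If $u$ is locally bounded and locally Lipschitz in $x$, uniformly on $[0,T]$, then $\dot Z_t=u_t(Z_t)$ with $Z_0\sim\rho_0$ has almost surely a solution on $[0,T]$, and $Z_t\sim\rho_t$ \cite[Proposition 8.1.8]{AGS}.
\item[(d)] If $\rho,\sigma\in\PP_2(\R^d)$ have densities, their optimal coupling is unique and given by a map $\na\varphi$ with $\varphi$ convex. Moreover $\rho=\sigma(\na\varphi)\det\na^2\varphi$ holds $\rho$-a.e., where $\na^2\varphi$ is the absolutely continuous part of the distributional Hessian \cite{McCann}.
\end{itemize}

To regularize, we use independent variables $G,G'$ with density $\chi(z)\propto e^{-\sqrt{1+|z|^2}}$ on $\R^d$, independent of everything else. The point of this choice is that $|\na\chi|\le\chi$ and $|\na^j\chi|\le C_j\chi$ for all $j$.

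\subsection{Two differential inequalities}

In this subsection, $\EE$ satisfies the first item of Assumption~\ref{as:main} and $\nu$ is a solution with $\FF_k(\nu_0)<\infty$. At a given time $t$, $(X,V)$ denotes a pair with law $\nu_t$. Integrating \eqref{eq:VFP} in $v$ shows that $\rho_t$ solves the continuity equation with velocity $\E[V|X=x]$. By (a) and \eqref{eq:gauss},
\begin{equation}\label{eq:speed}
|\rho'|^2(t)\le2\HH_v(\nu_t)\qquad\text{for a.e. }t.
\end{equation}

\begin{proposition}\label{prop:dissip}
For all $0\le s\le t$,
\[
\FF_k(\nu_t)+2\gamma\int_s^t\HH_v(\nu_r)\dd r\le\FF_k(\nu_s).
\]
\end{proposition}

\begin{proof}
Set $\mathcal S(\nu)=\HH(\nu)+\frac12\int|v|^2\nu+\frac d2\ln(2\pi)$, so that $\FF_k(\nu)=\EE(\rho)+\mathcal S(\nu)$. We treat the two terms separately.

Let $f_t$ be the density of $(X^\eps,V^\eps)=(X+\eps G,V+\eps^2G')$. Denote by $\bar b(x,v)$ and $\bar g(x,v)$ the conditional expectations of $b_t(X)$ and $G'$ given $(X^\eps,V^\eps)=(x,v)$. With $\Xi=\na_v\ln f+v$, convolving \eqref{eq:VFP} gives
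\[
\partial_tf+\na_x\cdot\big((v-\eps^2\bar g)f\big)=\na_v\cdot\big((\bar b-\gamma\eps^2\bar g+\gamma\Xi)f\big).
\]
For fixed $\eps$ and locally uniformly in time, $|\ln f|\le C(1+|x|+|v|)$. The fluxes and their gradients are bounded by a constant times the regularization of $(1+|v|+|b_t|)\nu_t$, whose first moment is finite and locally integrable in time. We may therefore differentiate $\mathcal S(f_t)$ and integrate by parts, using a cut-off for the kinetic energy. With $I=\int|\Xi|^2f$,
\[
\frac{\dd}{\dd t}\mathcal S(f_t)=-\eps^2\int\bar g\cdot\na_xf-\gamma I+\gamma\eps^2\int\bar g\cdot\Xi\,f-\int\bar b\cdot\Xi\,f .
\]
We have $\|\bar g\|_{L^2(f)}\le c_0:=\|G'\|_{L^2}$ and $|\na_xf|\le f/\eps$, so the first term is at most $c_0\eps$. For the last one, introduce
\[
\hat b(x)=\E[b_t(X)|X^\eps=x],\qquad e_\eps(t)=\|b_t(X)-\hat b(X^\eps)\|_{L^2}\le\|b_t\|_{L^2(\rho_t)} .
\]
Approximating $b_t$ in $L^2(\rho_t)$ by bounded continuous fields shows that $e_\eps(t)\to0$ for a.e.\ $t$, hence in $L^2_{\rm loc}(\dd t)$. By Jensen's inequality, $\|\bar b-\hat b\|_{L^2(f)}\le e_\eps$. As $\hat b$ does not depend on $v$, we have $\int\hat b\cdot\Xi\,f=\E[\hat b(X^\eps)\cdot V]$. Hence
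\[
\frac{\dd}{\dd t}\mathcal S(f_t)\le-\gamma I+(c_0\gamma\eps^2+e_\eps)\sqrt I-\E[b_t(X)\cdot V]+e_\eps\|V\|_{L^2}+c_0\eps .
\]
Fix $\eta\in(0,1)$. Young's inequality and the Gaussian log-Sobolev inequality $I\ge2\HH_v(f_t)$ bound the right-hand side by $-2(1-\eta)\gamma\HH_v(f_t)-\E[b_t(X)\cdot V]$, up to a term that vanishes in $L^1_{\rm loc}(\dd t)$ as $\eps\to0$. We integrate over $[s,t]$ and let $\eps\to0$, then $\eta\to0$. At time $s$ we use $\HH(f_s)\le\HH(\nu_s)$; elsewhere we use lower semi-continuity and Fatou's lemma. This gives
\begin{equation}\label{eq:S}
\mathcal S(\nu_t)+2\gamma\int_s^t\HH_v(\nu_r)\dd r\le\mathcal S(\nu_s)-\int_s^t\!\int b_r\cdot v\,\nu_r\,\dd r .
\end{equation}
In particular, every $\rho_t$ has a density.

By \eqref{eq:subdiff}, $|\partial\EE|(\rho_t)\le\|b_t\|_{L^2(\rho_t)}$, so $t\mapsto\EE(\rho_t)$ is absolutely continuous by (b). Apply \eqref{eq:subdiff} with $\sigma=\rho_{t+h}$ and let $h\to0$ from both sides. By (a) and since $b_t\in\mathrm{Tan}_{\rho_t}$, we get $\frac{\dd}{\dd t}\EE(\rho_t)=\int b_t\cdot v\,\nu_t$ for a.e.\ $t$. Adding the integral of this identity to \eqref{eq:S} concludes.
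\end{proof}

\begin{proposition}\label{prop:EVI}
Let $\sigma\in\PP_2(\R^d)$ with $\FF(\sigma)<\infty$, and $D(t)=\frac12\WW_2^2(\rho_t,\sigma)$. In the sense of distributions on $(0,\infty)$,
\begin{equation}\label{eq:EVI}
D''+\gamma D'+mD+\FF(\rho_t)-\FF(\sigma)\le2\HH_v(\nu_t).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Regularization.} Let $\sigma^\eps$ be $\sigma$ conditioned on the ball of radius $1/\eps$. Then $\sigma^\eps\to\sigma$ in $\WW_2$ and $\HH(\sigma^\eps)\to\HH(\sigma)$. Let $\rho^\eps_t$ be the law of $X^\eps=X+\eps G$. Let $u_t(x)$ and $\Sigma_t(x)$ be the conditional mean and covariance of $V$ given $X^\eps=x$, and $\hat b_t(x)$ the conditional mean of $b_t(X)$. The first two velocity moments of \eqref{eq:VFP}, convolved in $x$, give
\[
\partial_t\rho^\eps+\na\cdot(\rho^\eps u)=0,\qquad
\rho^\eps\big(\partial_tu+u\cdot\na u+\gamma u\big)=-\na\cdot(\rho^\eps\Sigma)-\rho^\eps\hat b .
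\]
The field $u$ is smooth in $x$, and absolutely continuous in $t$ with values in $\mathcal C^1_{\rm loc}$. From $|\na\chi|\le\chi$ and the Cauchy--Schwarz inequality,
\[
|\rho^\eps\Sigma|+|\na(\rho^\eps\Sigma)|\le C_\eps\,\rho^\eps\,\E\big[|V|^2\,\big|\,X^\eps=x\big],
\]
which is integrable in $x$. Thus the flow $Z_t\sim\rho_t^\eps$ given by (c) has an acceleration $\ddot Z_t=(\partial_tu+u\cdot\na u)(t,Z_t)$ with $\int_0^T\E|\ddot Z_t|\dd t<\infty$.

\emph{Second variation.} Let $\na\varphi_t$ be the optimal map from $\rho^\eps_t$ to $\sigma^\eps$; it is bounded by $1/\eps$. The quantity $N(t)=\int x\cdot\na\varphi_t\,\rho_t^\eps$ is the maximal correlation between these two measures. Hence
\[
N(t\pm h)-N(t)\ge\E\big[(Z_{t\pm h}-Z_t)\cdot\na\varphi_t(Z_t)\big].
\]
The first and second difference quotients of $Z$ converge to $\dot Z$ and $\ddot Z$ in $L^1(\dd t\otimes\mathbb P)$, locally in time. Dividing each inequality by $h$ yields $N'=\E[\dot Z_t\cdot\na\varphi_t(Z_t)]$. Dividing their sum by $h^2$ yields $N''\ge\E[\ddot Z_t\cdot\na\varphi_t(Z_t)]$ in distributions. With $Y^\eps=\na\varphi_t(X^\eps)$, we obtain
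\begin{equation}\label{eq:N}
N''+\gamma N'\ge-\int\na\varphi_t\cdot\na\cdot(\rho^\eps\Sigma)-\E[b_t(X)\cdot Y^\eps].
\end{equation}

We integrate the first term by parts. Cut-offs can be removed because $\rho^\eps\Sigma\in W^{1,1}$ and $\na\varphi_t$ is bounded. The singular part of the Hessian of $\varphi_t$ is non-negative and can be dropped. Using $\tr(AB)\ge d+\ln\det A+\ln\det B$ for positive matrices, and then (d) and \eqref{eq:gauss},
\begin{align*}
-\int\na\varphi_t\cdot\na\cdot(\rho^\eps\Sigma)&\ge\int\tr(\Sigma\na^2\varphi_t)\,\rho^\eps\ge\int(d+\ln\det\Sigma)\,\rho^\eps+\HH(\rho^\eps_t)-\HH(\sigma^\eps)\\
&\ge\E|V|^2-2\HH_v(\nu_t)+\HH(\rho^\eps_t)-\HH(\sigma^\eps).
\end{align*}
In the last line we also used that replacing $X$ by $X^\eps$ decreases $\HH_v$, by the data-processing inequality.

By \eqref{eq:VFP}, $Q(t)=\frac12M_2(\rho_t)$ satisfies $Q''+\gamma Q'=\E|V|^2-\E[b_t(X)\cdot X]$. The function $D_\eps=\frac12\WW_2^2(\rho_t^\eps,\sigma^\eps)$ differs from $Q-N$ by a constant. So \eqref{eq:N} gives
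\begin{equation}\label{eq:Deps}
D_\eps''+\gamma D_\eps'+\HH(\rho_t^\eps)-\HH(\sigma^\eps)\le2\HH_v(\nu_t)+\E[b_t(X)\cdot(Y^\eps-X)].
\end{equation}

\emph{Limit $\eps\to0$.} We have $D_\eps\to D$ locally uniformly. By stability and uniqueness of the optimal coupling, $(X,Y^\eps)$ converges in law to the optimal coupling $(X,Y)$ of $\rho_t$ and $\sigma$. The law of $X$ is fixed and $Y^\eps$ is bounded in $L^2$. Approximating $b_t$ by bounded continuous fields, we get $\E[b_t(X)\cdot Y^\eps]\to\E[b_t(X)\cdot Y]$, with domination by $C\|b_t\|_{L^2(\rho_t)}$. The term $\HH(\rho_t^\eps)$ is handled by lower semi-continuity, \eqref{eq:Hlower} and Fatou's lemma. Therefore \eqref{eq:Deps} holds without $\eps$. Finally, $\E[b_t(X)\cdot(Y-X)]\le\EE(\sigma)-\EE(\rho_t)-mD$ by \eqref{eq:subdiff}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{lemma}\label{lem:ODE}
On $[0,T]$, let $E$ be non-increasing, $w\ge0$ Lipschitz, $D=w^2$, and $F,K$ measurable. Assume that, almost everywhere,
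\[
E=F+K,\qquad F\ge\lambda D,\qquad K\ge(w')^2,
\]
and that, in the sense of distributions,
\[
E'\le-2\gamma K,\qquad D''+\gamma D'+mD+F\le2K .
\]
Then $E(t)\le18e^{-\Lambda t}E(0)$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Rescaling time and $w$ by $\sqrt\lambda$, we may take $\lambda=1$. Put $a=\Lambda/2$ and $\alpha=\gamma-a$. The conditions $\Lambda\le2\gamma/3$ and $p(\Lambda)\le0$ become
\begin{equation}\label{eq:cond}
\Lambda\le\alpha,\qquad\alpha\big(\Lambda(\alpha-a)-m\big)\le\alpha-\Lambda .
\end{equation}
Since $m\le1$, the second one implies $a\alpha\le1$. Define
\begin{equation}\label{eq:L}
L=E+\alpha D'+\alpha(\alpha-a)D=(F-a\alpha D)+\big(K-(w')^2\big)+(w'+\alpha w)^2 .
\end{equation}
The three terms on the right are non-negative. Also, $L\le F+(\sqrt K+\alpha\sqrt F)^2\le c$, where $c=(2+\alpha^2)E(0)$. By the two differential inequalities and \eqref{eq:cond},
\begin{equation}\label{eq:Ldecay}
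L'+\Lambda L\le-(\alpha-\Lambda)F+\alpha\big(\Lambda(\alpha-a)-m\big)D\le-(\alpha-\Lambda)(F-D).
\end{equation}
Let a tilde denote multiplication by $e^{\Lambda t}$. Integrating, for a.e.\ $t$,
\begin{equation}\label{eq:Lint}
\tilde L(t)+(\alpha-\Lambda)\int_0^t(\tilde F-\tilde D)\le c .
\end{equation}
In particular $w'+\alpha w\le\sqrt c\,e^{-at}$. As $w(0)^2\le E(0)\le c/\alpha^2$, Gr\"onwall's lemma gives
\begin{equation}\label{eq:D}
\tilde D\le\frac c{(\alpha-a)^2}.
\end{equation}
It remains to return to $E$ with a constant independent of $\alpha$.

\emph{Case $\alpha^2\le4$.} Let $r=a/\alpha$, so that $r\le\min(\frac12,\alpha^{-2})$. By \eqref{eq:L}, \eqref{eq:Lint} and \eqref{eq:D}, $\tilde F\le c\,(1+r/(1-r)^2)$. From $E'\le-2\gamma(E-F)$ we get $\tilde E'\le-2\alpha\tilde E+2\gamma\tilde F$. Since $\gamma/\alpha=1+r$,
\[
\tilde E\le(2+\alpha^2)\,\frac{1+r^3}{(1-r)^2}\,E(0).
\]
The factor increases with $r$. If $\alpha^2\le2$, it is at most $4\cdot\frac92=18$. Otherwise $s=\alpha^{-2}\in[\frac14,\frac12]$, and it is at most $\frac{(1+2s)(1+s^3)}{s(1-s)^2}\le\frac{9/4}{1/8}=18$.

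\emph{Case $\alpha^2\ge4$.} Now $\Lambda\le2/\alpha\le\alpha/2$ and $c\le\frac32\alpha^2E(0)$. From $E'\le-2\Lambda(E-F)$ we get $\tilde E'\le-\Lambda\tilde E+2\Lambda\tilde D+2\Lambda(\tilde F-\tilde D)$. By \eqref{eq:Lint} and \eqref{eq:D},
\[
\tilde E\le\max\Big(E(0),\frac{2c}{(\alpha-a)^2}\Big)+\frac{2\Lambda c}{\alpha-\Lambda}\le\Big(\frac{16}3+12\Big)E(0)\le18E(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $\FF_k(\nu_0)<\infty$. Take
\[
E=\FF_k(\nu_t),\qquad F=\FF(\rho_t),\qquad K=\HH_v(\nu_t),\qquad w=\WW_2(\rho_t,\rho_*)/\sqrt2 .
\]
The hypotheses of Lemma~\ref{lem:ODE} follow from \eqref{eq:growth}, \eqref{eq:speed} and Propositions~\ref{prop:dissip} and~\ref{prop:EVI} with $\sigma=\rho_*$. This proves \eqref{eq:main}.

For \eqref{eq:best}, normalize $\lambda=1$. Then $\Lambda=2-\sqrt2$, $\alpha=1$ and $a=1-1/\sqrt2$, so \eqref{eq:L} gives
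\[
F/\sqrt2\le L\le(1+1/\sqrt2)F+2\sqrt{KF}+K .
\]
Since $E(0)=F(0)$, $E$ is non-increasing and $F$ is lower semi-continuous, $K(t)\to0$ as $t\to0$. Thus \eqref{eq:Ldecay} yields $F(t)\le(1+\sqrt2)e^{-\Lambda t}F(0)$ for a.e.\ $t$, and then for all $t$ by lower semi-continuity.
\end{proof}

\begin{remark}
For short times one may prefer the prefactor of \eqref{eq:old}. Let $m=0$, $\lambda=1$, $\theta$ as in \eqref{eq:old}, $\eta=5\theta/6$ and $L=E+\theta D'$. Then $|L-E|\le\theta E$ and
\[
L'+\eta L\le-(2\gamma-2\theta-\eta)K-(\theta-\eta)F+2\theta\gamma\sqrt{KF}\le0,
\]
because $(2\gamma-2\theta-\eta)(\theta-\eta)\ge\gamma\theta/4\ge\gamma^2\theta^2$. So \eqref{eq:old} holds with $\frac{\theta}{2(1+\theta)}$ replaced by $\frac{5\theta}6$.
\end{remark}

We now extend \eqref{eq:main} to limits of solutions.

\begin{proposition}\label{prop:limit}
Let $\EE$ satisfy Assumption~\ref{as:main}. Let $\EE_n$ be lower semi-continuous $m$-displacement-convex energies, with free energies $\FF^n,\FF_k^n$ and solutions $\nu^n$. Assume that:
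\begin{itemize}
\item $\liminf\EE_n(\mu_n)\ge\EE(\mu)$ whenever $\mu_n\to\mu$ in $\WW_2$;
\item there are $\sigma_n\to\rho_*$ in $\WW_2$ with $\FF^n(\sigma_n)\to0$;
\item $\nu^n_t\to\nu_t$ in $\WW_2$ for all $t\ge0$, and $\FF_k^n(\nu_0^n)\to\FF_k(\nu_0)<\infty$.
\end{itemize}
Then $\nu$ satisfies \eqref{eq:main}.
\end{proposition}

These conditions follow from \cite[Assumption 3]{Mon}. For the second one, take the position marginals of the approximations of the initial condition $\nu_*$.

\begin{proof}
Fix $T$. Define $E_n,F_n,K_n,w_n$ as above for $\nu^n$, with $\sigma_n$ in place of $\rho_*$. Since $E_n(0)$ converges and $\liminf E_n(T)\ge0$, Proposition~\ref{prop:dissip} bounds $\sup_{[0,T]}|E_n|$ and $\int_0^TK_n$ for large $n$. By \eqref{eq:speed} the curves $\rho^n$ are equicontinuous, so $\rho^n\to\rho$ and $w_n\to w$ uniformly. The first hypothesis, applied along converging sequences of times, and \eqref{eq:growth} give $\liminf_n\inf_{[0,T]}(F_n-\lambda w_n^2)\ge0$. Hence $F_n$ and $K_n$ are uniformly bounded.

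Along a subsequence, $E_n\to E$ pointwise by Helly's theorem, and $F_n\rightharpoonup F$, $K_n\rightharpoonup K$ weakly-$*$ in $L^\infty$. The hypotheses of Lemma~\ref{lem:ODE} hold in the limit: $K\ge(w')^2$ by convexity, and the others by linearity. Finally, $E(0)=\FF_k(\nu_0)$ and $E(T)\ge\FF_k(\nu_T)$.
\end{proof}

\subsection{Slow heavy balls}

Fix $T>0$ and $\delta\in(0,1)$. Call $f\in\mathcal C^\infty(\R^d)$ \emph{admissible} if its derivatives of order at least two are bounded, $f(0)=0$, $\na^2f\ge m$ and $f\ge\frac\lambda2|x|^2$. Call it \emph{slow} if some solution of \eqref{eq:HB} with $x_0\ne0$ and $\dot x_0=0$ satisfies
\begin{equation}\label{eq:slow}
f(x_T)+\tfrac12|\dot x_T|^2>(1-\delta)e^{-\Lambda T}f(x_0).
\end{equation}

\begin{proposition}\label{prop:slow}
\leavevmode
\begin{enumerate}
\item If $\Lambda=2\gamma/3$, there is a slow admissible function on $\R$ with $f''\ge\lambda$.
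\item If $\Lambda<2\gamma/3$, there are $d\ge1$ and $\lambda'>\lambda$ with the following property. For all large $M$, there is a slow admissible function on $\R^d$ with $f\ge\frac{\lambda'}2|x|^2$ everywhere and $f=\frac M2|x|^2$ near the origin.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of item 1]
Take $f(x)=\frac\lambda2x^2+\sqrt{M^2x^2+M^{-2}}-M^{-1}$ with $M\ge1$, and start at rest from a point where $f=1$. The energy $E=f(x)+\frac12\dot x^2$ stays below $1$, so $|x|\le2/M$. Moreover $xf'(x)\le f(x)+\frac\lambda2x^2+M^{-1}$. The function $J=\frac3{2\gamma}E+x\dot x+\frac\gamma2x^2$ therefore satisfies $J=\frac3{2\gamma}E+O(M^{-1})$ and
\[
J'=-\tfrac12\dot x^2-xf'(x)\ge-E-O(M^{-1})=-\tfrac{2\gamma}3J-O(M^{-1}).
\]
Hence $E(T)\ge e^{-2\gamma T/3}-O(M^{-1})$, and we take $M$ large.
\end{proof}

\begin{proof}[Proof of item 2]
Choose $a$ with $\Lambda<2a<2\gamma/3$ and $e^{-2aT}>(1-\delta)e^{-\Lambda T}$. Set
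\[
\alpha=\gamma-a,\qquad\beta=\gamma-2a>a,\qquad q=a\alpha-m .
\]
Since $2a\in(\ell_0,\gamma)$, we have $p(2a)>0$, which rearranges into
\begin{equation}\label{eq:slack}
a\alpha+\frac{\alpha q}{\beta-a}>\lambda .
\end{equation}
This forces $q>0$, for otherwise the left-hand side would be at most $m\le\lambda$.

\medskip\noindent\textbf{Step 1: spirals.} To a probability measure $\pi$ on $\R$ with second moment $\zeta<\infty$, associate
\begin{gather*}
k(s)=\int\cos(\omega s)\,\pi(\dd\omega),\qquad A=\frac12\Big(q+\frac{\alpha\zeta}a\Big),\qquad B=\frac12\Big(q-\frac{(\beta-a)\zeta}a\Big),\\
\psi(s)=Ae^{-as}+Be^{as}+k''(s)-\beta k'(s)-qk(s).
\end{gather*}
The constants satisfy $A+B=\zeta+q$ and $a(A-B)=\beta\zeta$. Introducing
\[
\Delta(s)=\zeta+k''(s)=\int\omega^2(1-\cos\omega s)\,\pi(\dd\omega)\ge0,
\]
we can thus write
\begin{equation}\label{eq:psi}
\psi(s)=A(e^{-as}-1+as)+B(e^{as}-1-as)+q\big(1-k(s)\big)+\Delta(s)-\beta\int_0^s\Delta .
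\end{equation}
When $\pi=\sum_{j=1}^N\pi_j\delta_{\omega_j}$, consider in $\mathbb C^N=\R^{2N}$ the curves
\[
x_t=e^{-at}\big(\sqrt{\pi_j}\,e^{i\omega_jt}\big)_{j\le N},\qquad g_t=-\ddot x_t-\gamma\dot x_t-mx_t,
\]
and the affine functions $l_t(x)=g_t\cdot x-Be^{-2at}$. Differentiating $x_t\cdot x_s=e^{-a(t+s)}k(s-t)$ in $t$ gives
\begin{equation}\label{eq:interp}
l_t(x_t)=A|x_t|^2,\qquad l_s(x_s)-l_t(x_s)=e^{-a(t+s)}\psi(s-t).
\end{equation}
So $\psi\ge0$ is the condition for the $l_t$ to support a convex function along the spiral.

\medskip\noindent\textbf{Step 2: choice of the frequencies.} We claim that there are a finitely supported $\pi$ and $c>0$ such that
\begin{equation}\label{eq:claim}
\begin{gathered}
B>0,\qquad 2A+m>\lambda,\qquad\psi(s)\ge cs^2\ \text{ on }[-T,T],\\
\Upsilon(t):=a-e^{-at}\big(k'(t)+ak(t)\big)>0\ \text{ on }(0,T].
\end{gathered}
\end{equation}

We first use a continuous measure. Let $r_1>0$ solve $r_1(r_1+\beta)=q$, and let $r_2=a(r_1+\beta)/(\beta-a)$, so that $r_2>a$. Take
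\[
\pi(\dd\omega)\propto\frac{\dd\omega}{(\omega^2+r_1^2)(\omega^2+r_2^2)} .
\]
Then $k$ is a multiple of the convolution of $e^{-r_1|s|}$ and $e^{-r_2|s|}$. On $\R_+$ it solves $(\partial_s+r_1)(\partial_s+r_2)k=0$ with $k(0)=1$ and $k'(0)=0$, and it is decreasing. Therefore $\zeta=r_1r_2=aq/(\beta-a)$. This gives $B=0$, and $2A+m>\lambda$ by \eqref{eq:slack}. For $s\ge0$ we have $k'+r_1k=r_1e^{-r_2s}$, so
\[
k''-\beta k'-qk=(\partial_s-r_1-\beta)(k'+r_1k)=-(\zeta+q)e^{-r_2s}.
\]
Hence $\psi(s)=A(e^{-as}-e^{-r_2s})>0$ for $s>0$. Moreover $\Upsilon>0$ on $(0,\infty)$, $\Upsilon(0)=0$ and $\Upsilon'(0)=a^2+\zeta>0$.

Now let $\pi_n$ be the image of $\pi$ under $\omega\mapsto\min(\lfloor n|\omega|\rfloor/n,\,n)$, and index the associated quantities by $n$. Then $\zeta_n<\zeta$, $\zeta_n\to\zeta$, and $k_n\to k$ in $\mathcal C^2([-T,T])$. For large $n$, this gives $B_n>0$, $2A_n+m>\lambda$ and $\Upsilon_n>0$ on $(0,T]$. It remains to bound $\psi_n$ from below.

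For $s\le0$, all the terms in \eqref{eq:psi} are non-negative, and $\psi_n(s)\ge A_na^2s^2/2$. For $s>0$, since the density of $\pi$ is $O(\omega^{-4})$,
\[
\Delta_n(s)\le\int\min(2\omega^2,\omega^4s^2)\,\pi(\dd\omega)\le Cs
\]
with $C$ independent of $n$. As $\pi$ has an infinite fourth moment, we can fix $s_0\in(0,T)$ with $\frac13\int_{|\omega|<1/s_0}\omega^4\pi(\dd\omega)>\beta C+1$. Since $1-\cos z\ge z^2/3$ on $[-1,1]$, for large $n$ we get $\Delta_n(s)\ge(\beta C+1)s^2$ on $[0,s_0]$. By \eqref{eq:psi}, $\psi_n(s)\ge s^2$ on that interval. On $[s_0,T]$, $\psi_n$ converges uniformly to $\psi>0$. This proves the claim.

From now on $\pi$ is as in \eqref{eq:claim}, which fixes the dimension $d=2N$.

\medskip\noindent\textbf{Step 3: interpolation.} Fix $\lambda<\lambda'<\lambda_1<\lambda_2<2A+m$. Choose $\theta>0$ so small that $h(z)=\frac{\lambda_2-m}2|z|^2+\theta|z|$ satisfies $h(x_t)<A|x_t|^2$ on $[0,T]$. For $\eta>0$, set
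\[
z_t=x_t-\eta g_t,\qquad\hat l_t=l_t+\frac\eta2|g_t|^2,\qquad\hat\phi=\max\Big(h,\max_{t\in[0,T]}\hat l_t\Big).
\]
The function $\hat\phi$ is convex. By \eqref{eq:interp},
\[
\hat l_s(z_s)-\hat l_t(z_s)=e^{-a(t+s)}\psi(s-t)-\frac\eta2|g_s-g_t|^2 .
\]
For small $\eta$, this is non-negative on $[0,T]^2$, by \eqref{eq:claim} and because $g$ is Lipschitz. For small $\eta$ we also have $\hat l_t(z_t)>h(z_t)$ and, since $B>0$, $\hat l_t(0)<0$. Consequently $\hat\phi(z_t)=\hat l_t(z_t)$ and $g_t\in\partial\hat\phi(z_t)$. Also $\hat\phi(0)=0$ and $\hat\phi(z)\ge\theta|z|$.

The Moreau envelope $\phi(x)=\inf_z\{\hat\phi(z)+|x-z|^2/(2\eta)\}$ is convex, with a Lipschitz gradient. At $x=x_t$ the infimum is attained at $z_t$, so $\phi(x_t)=A|x_t|^2$ and $\na\phi(x_t)=g_t$. For $|x|\le\theta\eta$ it is attained at $0$, so $\phi(x)=|x|^2/(2\eta)$. Finally, $\hat\phi\ge h$ gives $\phi\ge\frac{\lambda_1-m}2|x|^2$ for small $\eta$.

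Thus $f_1=\phi+\frac m2|x|^2$ is $m$-convex, has a Lipschitz gradient and satisfies $f_1\ge\frac{\lambda_1}2|x|^2$. Near $0$ it equals $\frac M2|x|^2$, where $M=m+1/\eta$ can take any large value. On $[0,T]$, the spiral solves \eqref{eq:HB} for $f_1$, and its energy $f_1(x_t)+\frac12|\dot x_t|^2$ is exactly proportional to $e^{-2at}$.

\medskip\noindent\textbf{Step 4: starting from rest.} We launch the spiral with a stiff spring. Let $e=\dot x_0/|\dot x_0|$ and, for large $R$,
\[
f_2(x)=f_1(x)+\frac{R^2}2\big((x_0-x)\cdot e\big)_+^2 .
\]
The added term is convex and non-negative. It vanishes near $0$, because $x_0\cdot\dot x_0=-a<0$. Let $y$ solve \eqref{eq:HB} for $f_2$, starting at rest from $x_0-\dot x_0/R$. Its initial energy tends to $f_1(x_0)+\frac12|\dot x_0|^2$ as $R\to\infty$.

By Gr\"onwall's lemma, $s\mapsto R(y_{s/R}-x_0)$ converges in $\mathcal C^1([0,2])$ to the solution of $\xi''=(-\xi\cdot e)_+e$ with $\xi(0)=-\dot x_0$ and $\xi'(0)=0$. This solution is $-\dot x_0\cos s$ up to $s=\pi/2$, and $(s-\pi/2)\dot x_0$ afterwards. So at time $2/R$, the state $(y,\dot y)$ is $(x_0,\dot x_0)+o(1)$, and $y$ lies in the half-space $\{(x-x_0)\cdot e>0\}$, where $f_2=f_1$.

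The trajectory for $f_1$ issued from this state converges in $\mathcal C^1([0,T])$ to the spiral. For large $R$ it stays in the half-space, because $\dot x_t\cdot e>0$ near $t=0$ and $(x_t-x_0)\cdot\dot x_0=\Upsilon(t)>0$ on $(0,T]$. It therefore coincides with $t\mapsto y_{t+2/R}$. Hence the ratio of the energies of $y$ at times $T$ and $0$ tends to $e^{-2aT}$. We fix $R$ such that \eqref{eq:slow} holds for $f_2$.

\medskip\noindent\textbf{Step 5: smoothing.} Convolve $f_2$ with a radial mollifier of small compact support, and subtract the value at $0$. The resulting function $f$ is smooth and $m$-convex, and its derivatives of order at least two are bounded. It equals $\frac M2|x|^2$ on a fixed neighbourhood of $0$. As the support shrinks, $f\to f_2$ and $\na f\to\na f_2$ uniformly. So eventually $f\ge\frac{\lambda'}2|x|^2$ everywhere, and the strict inequality \eqref{eq:slow} persists.
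\end{proof}

Conversely, Lemma~\ref{lem:ODE} applies to \eqref{eq:HB} for any admissible $f$, with $F=f(x_t)$, $K=\frac12|\dot x_t|^2$ and $w=|x_t|/\sqrt2$. So $\Lambda$ is also the exact worst-case rate of the heavy ball.

\subsection{Proof of Theorem~\ref{thm:lower}}

For an admissible $f$ and $\eps>0$, set
\[
U(y)=\frac1\eps f(\sqrt\eps\,y),\qquad\mu\propto e^{-U}.
\]
Then $\na^2U\ge m$. The delicate point is Talagrand's inequality for $\mu$, which has to hold for all measures, including those very close to $\mu$.

\begin{lemma}\label{lem:T2}
Given $d$ and $\lambda'>\lambda$, there is $M_0$ with the following property. Let $f$ be admissible on $\R^d$, with $f\ge\frac{\lambda'}2|x|^2$ everywhere and $f=\frac M2|x|^2$ near $0$ for some $M\ge M_0$. Then, for all small $\eps$,
\[
\forall\rho\in\PP_2(\R^d),\qquad\WW_2^2(\rho,\mu)\le\frac2\lambda\HH(\rho|\mu).
\]
\end{lemma}

\begin{proof}
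We take $M_0>d$. By dominated convergence $M_2(\mu)\to d/M$ as $\eps\to0$, so we may assume $M_2(\mu)\le1$. From $\na^2U\ge m>-\lambda'$, $U(0)=0$ and $U\ge\frac{\lambda'}2|y|^2$, we get, for $s\in[0,1]$,
\begin{equation}\label{eq:radial}
U(y)-U(sy)\ge(1-s)\Big(U(y)+\frac{ms}2|y|^2\Big)\ge\frac{\lambda'}2(1-s)^2|y|^2 .
\end{equation}

\emph{A Poincar\'e inequality.} Dividing the first inequality in \eqref{eq:radial} by $1-s$ and letting $s\to1$ gives $y\cdot\na U\ge2\theta|y|^2$, with $\theta=(\lambda'+m)/4>0$. For a test function $\varphi$, the identity $\int(y\cdot\na U-d)\varphi^2\mu=2\int\varphi\,y\cdot\na\varphi\,\mu$ then yields
\[
\theta\int|y|^2\varphi^2\mu\le d\int\varphi^2\mu+\frac1\theta\int|\na\varphi|^2\mu .
\]
On a centred ball $\mathcal B$ with radius of order $\eps^{-1/2}$, we have $U=\frac M2|y|^2$. If $\int_{\mathcal B}\varphi\,\mu=0$, the Poincar\'e inequality for a Gaussian law restricted to a convex set gives $\int_{\mathcal B}\varphi^2\mu\le\frac1M\int|\na\varphi|^2\mu$. By the previous display, the integral of $\varphi^2\mu$ outside $\mathcal B$ is $O(\eps)\int(\varphi^2+|\na\varphi|^2)\mu$. So, for small $\eps$, $\mathrm{Var}_\mu(\varphi)\le\frac2M\int|\na\varphi|^2\mu$ for all $\varphi$.

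Peyre \cite[Theorem 1]{Peyre} proved that $\WW_2(\rho,\mu)\le2\|\rho-\mu\|_{\dot H^{-1}(\mu)}$, where the norm is dual to $\|\na\varphi\|_{L^2(\mu)}$. Hence, for every probability density $\hat h$ with respect to $\mu$,
\begin{equation}\label{eq:chi2}
\WW_2^2(\hat h\mu,\mu)\le\frac8M\int(\hat h-1)^2\mu .
\end{equation}

\emph{Flattening the density.} Choose $\tau\in(0,1)$ such that $c_1:=\frac{2(1+\tau)}{\lambda'(1-\tau)^4}<\frac2\lambda$, and set $R_j^2=2(1+\tau)j/\lambda'$. Choose an integer $j_0\ge3$, depending only on $d,\lambda,\lambda'$, such that
\[
\frac{j_0}{j_0-2}\le\frac1{1-\tau},\qquad\frac{R_j}{1-\tau}+1\le\frac{R_j}{(1-\tau)^{3/2}}\ \text{ for }j\ge j_0,\qquad\tau^{1-d}\sum_{j\ge j_0}e^{-\tau j}\le1 .
\]
Let $\rho=h\mu$ with $H=\HH(\rho|\mu)=\int\Phi(h)\mu<\infty$, where $\Phi(h)=h\ln h-h+1$. For $j\ge j_0$, let $\Omega_j=\{e^{j-1}<h\le e^j\}$. Since $\Phi(h)\ge(j-2)h$ on $\Omega_j$,
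\begin{equation}\label{eq:layers}
\sum_{j\ge j_0}(j-2)\rho(\Omega_j)\le H .
\end{equation}

We leave the mass of $\rho$ on $\{h\le e^{j_0-1}\}$ in place, and move a point $y\in\Omega_j$ as follows. If $|y|\le R_j/(1-\tau)$, send it to an independent sample of $\mu$. Otherwise, send it to $(1-R_j/|y|)y$. In both cases the mean squared displacement is at most $R_j^2/(1-\tau)^3$. By \eqref{eq:layers}, the resulting law $\hat h\mu$ satisfies
\[
\WW_2^2(\rho,\hat h\mu)\le c_1H .
\]

The points of the first kind contribute at most $1$ to $\hat h$. For each $j$, the map used for the second kind is injective and has Jacobian at least $\tau^{d-1}$. By \eqref{eq:radial} it lowers $U$ by at least $(1+\tau)j$. It therefore contributes at most $e^j\tau^{1-d}e^{-(1+\tau)j}$ to $\hat h$. Summing over $j$ and using \eqref{eq:layers},
\[
\hat h=h\mathbf 1_{h\le e^{j_0-1}}+g,\qquad0\le g\le2,\qquad\int g\,\mu\le H .
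\]
Now $(h\mathbf 1_{h\le e^{j_0-1}}-1)^2\le C\Phi(h)$ for a constant $C$ depending only on $j_0$. So $\int(\hat h-1)^2\mu\le c_2H$ with $c_2=2C+4$. By \eqref{eq:chi2} and the triangle inequality,
\[
\WW_2(\rho,\mu)\le\big(\sqrt{c_1}+\sqrt{8c_2/M}\big)\sqrt H .
\]
As $c_1<2/\lambda$ and $c_2$ depend only on $d,\lambda,\lambda'$, it suffices to take $M_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f$ be given by Proposition~\ref{prop:slow}, with $M\ge M_0$ in the second case, and let $x_t$ be the trajectory in \eqref{eq:slow}. For small $\eps$, the measure $\mu$ satisfies Talagrand's inequality with constant $\lambda$. In the first case this follows from $U''\ge\lambda$ \cite{OV}, and in the second from Lemma~\ref{lem:T2}. Thus the linear energy associated with $U$ satisfies Assumption~\ref{as:main}, with $\rho_*=\mu$.

Take $\rho_0=\mathcal N(x_0/\sqrt\eps,I_d)$. The solution $\nu_t$ is the law of the Langevin diffusion $(Y_t,W_t)$ in the potential $U$. The rescaled process $(X_t,V_t)=\sqrt\eps\,(Y_t,W_t)$ solves
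\[
\dd X_t=V_t\,\dd t,\qquad\dd V_t=-\na f(X_t)\,\dd t-\gamma V_t\,\dd t+\sqrt{2\gamma\eps}\,\dd B_t .
\]
As $\na f$ is Lipschitz, $(X_t,V_t)\to(x_t,\dot x_t)$ in $L^2$ when $\eps\to0$. Since $\frac\lambda2|y|^2\le U\le C|y|^2$ uniformly in $\eps$, the constant $\ln\int e^{-U}$ stays bounded. Hence
\[
\eps\FF_k(\nu_t)=\E\big[f(X_t)+\tfrac12|V_t|^2\big]+\eps\HH(\nu_t)+O(\eps).
\]
At $t=0$ the entropy does not depend on $\eps$, so $\eps\FF_k(\nu_0)\to f(x_0)>0$. At $t=T$, $\eps M_2(\nu_T)$ is bounded, so \eqref{eq:Hlower} with arbitrarily small $\eta$ gives $\liminf\eps\HH(\nu_T)\ge0$. Therefore
\[
\liminf_{\eps\to0}\frac{\FF_k(\nu_T)}{\FF_k(\nu_0)}\ge\frac{f(x_T)+\frac12|\dot x_T|^2}{f(x_0)}>(1-\delta)e^{-\Lambda T},
\]
and any small enough $\eps$ provides the required example.
\end{proof}

\end{document}
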